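\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\KM}{\mathrm{KM}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ord}{\mathit{Ord}}
\newcommand{\fix}{\mathit{fix}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\forces}{\Vdash}
\newcommand{\below}{\trianglelefteq}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{Dependent Choice in Class Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

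\begin{abstract}
Kelley--Morse class theory (KM) can be strengthened by schemes that make $\lambda$ independent choices of classes ($\CC_\lambda$) or $\lambda$ dependent ones ($\DC_\lambda$), where $\lambda$ is an ordinal or $\Ord$. This paper determines the implications among these schemes. Section 1 describes the problem. Section 2 states the classification: dependent choice and class choice can be made to fail first at any regular $\delta\leq\mu$, respectively. In particular, even with full class choice, $\DC_\omega$ does not imply $\DC_{\omega_1}$, and dependent choice of all set lengths does not imply $\DC_{\Ord}$. Only the consistency of KM is assumed, and the instances that fail have no class quantifiers. In Section 3, I develop a forcing that makes generic classes behave like the urelements of a class permutation model. Section 4 uses it to carry the small-tree models of Felgner and Yao into pure class theory.
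\end{abstract}

\section{Introduction}
Section \ref{sec:history} reviews earlier work and explains where the method comes from. Section \ref{sec:axioms} fixes the axioms and records the two results that will be quoted.

\subsection{Choice in class theory}\label{sec:history}
KM includes a well-ordering of the universe, so sets can be chosen at will. Choosing classes requires further axioms. The scheme CC of \emph{class choice} chooses one class for each ordinal. It allows the classes to be regarded as the subsets of $V_\kappa$ in a model of ZFC without Powerset. The scheme $\DC_\lambda$ chooses $\lambda$ classes in succession, each depending on the earlier ones. Its strongest form, $\DC_{\Ord}$, is used in the theory of hyperclass forcing of Antos and Friedman \cite{AF}.

Gitman, Hamkins and Johnstone \cite{GHJ} showed that KM does not prove $\CC_\omega$, even for first-order formulas, and that class choice for set-indexed families does not imply CC. Violating dependent choice while keeping CC has been harder. Friedman, Gitman and Kanovei \cite{FGK} did it for second-order arithmetic, using tree iterations of Jensen's forcing. Friedman and Gitman \cite{FG} generalized that forcing to an inaccessible cardinal and obtained a model of $\KM+\CC$ in which $\DC_\omega$ fails. In the related setting of ZFC without Powerset, Gitman and Matthews \cite{GM} separated dependent choice schemes of different lengths, by means of proper classes that do not map onto every nonzero ordinal. For class theory the following questions have, to my knowledge, remained open.
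\begin{enumerate}
\item Over $\KM+\CC$, does $\DC_\omega$ imply $\DC_{\omega_1}$? More generally, is there a regular $\delta$ such that the shorter schemes imply $\DC_\delta$?
\item Over $\KM+\CC$, does dependent choice of every set length imply $\DC_{\Ord}$?
\item Does $\KM+\CC$ prove at least the first-order instances of $\DC_\omega$?
\end{enumerate}
I show that the answer to each is no.

The key idea comes from class theory with urelements, where similar questions arise for choices of \emph{sets}. Building on Felgner \cite{Felgner}, Yao \cite[Section 4.1.3]{Yao} arranges the urelements in a tree and keeps only the objects whose urelements lie in a subtree with no long branch. Dependent choice then fails. Collection survives, because witnesses can be moved by automorphisms to fresh parts of the tree, where together they create no long branch. In this way Yao separates Collection from $\omega$-DC, and reflection from $\omega_1$-DC. Supports of this kind go back to Jensen's model of countable choice without dependent choice \cite[Theorem 8.12]{JechAC}, which also underlies \cite{FGK} and \cite{FG}. See \cite{KS} for a general study of closure of supports up to automorphisms.

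To use this idea without urelements, one puts generic classes in their place. The difficulty is that the tree order must now be \emph{definable}, and its definition must not be satisfied by any unintended classes. This is the role of Jensen's forcing in \cite{FGK} and \cite{FG}. I instead add a single class $E$ that records initial segments of the related pairs. The forcing is a relational variant of Stewart's forcing for a Kurepa tree (see \cite{JechTrees}), and Theorem \ref{thm:recognition} adapts the familiar argument that the generic tree has no unintended branches. Branches through trees are also used to obtain first-order failures of class choice in \cite{GHJ}.

\subsection{Basic axioms}\label{sec:axioms}
Lowercase variables range over sets and uppercase variables over classes. KM consists of ZFC for sets, Extensionality for classes, Separation and Replacement for classes, Comprehension for all formulas, and the existence of a well-ordering of $V$ of type $\Ord$. A formula is \emph{first-order} if it has no class quantifiers; it may have class parameters. A \emph{collection} is a family of classes defined by a formula with parameters.

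A class $X$ codes the family of its \emph{slices} $X_x=\{y:(x,y)\in X\}$, and $X_{<\beta}$ denotes $X\cap(\beta\times V)$. For $\lambda$ an ordinal or $\Ord$, consider the following schemes, in which $\varphi$ is any formula.
\begin{itemize}
\item[] ($\CC_\lambda$)\quad $\forall\beta<\lambda\,\exists X\,\varphi(\beta,X,Z)\ \rightarrow\ \exists Y\,\forall\beta<\lambda\,\varphi(\beta,Y_\beta,Z)$.
\item[] ($\DC_\lambda$)\quad $\forall\beta<\lambda\,\forall X\,\exists Y\,\varphi(\beta,X,Y,Z)\ \rightarrow\ \exists X\,\forall\beta<\lambda\,\varphi(\beta,X_{<\beta},X_\beta,Z)$.
\end{itemize}
CC is $\CC_{\Ord}$. The scheme $\DC_{<\lambda}$ asserts each instance of $\DC_\nu$ for all $\nu<\lambda$, and $\CC_{<\lambda}$ is defined likewise. $\ZFC^-$ is ZFC without Powerset, formulated with Collection and with the principle that every set can be well-ordered.

The following facts go back to Marek \cite{Marek}; see \cite{Williams} for a modern treatment. The first is proved by passing to the constructible classes. The second will be needed only in Section \ref{sec:reflection}.

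\begin{theorem}[\cite{Marek,Williams}]\label{thm:marek}
\
\begin{enumerate}
\item If KM is consistent, it has a model with a definable linear ordering of the classes in which every nonempty collection has a least member.
\item For every model of $\KM+\CC$ there is a model of $\ZFC^-$ with an inaccessible cardinal $\kappa$ such that the sets and classes of the former are, up to isomorphism, the elements and subsets of $V_\kappa$ in the latter. \qed
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ground}
If KM is consistent, then $\KM+\DC_{\Ord}$ has a countable model.
\end{corollary}
\begin{proof}
Work in a countable model as in Theorem \ref{thm:marek}(1), and assume the antecedent of an instance of $\DC_{\Ord}$. By induction on $\beta$, there is exactly one $X\subseteq\beta\times V$ such that, for all $\gamma<\beta$, $X_\gamma$ is the least $Y$ with $\varphi(\gamma,X_{<\gamma},Y,Z)$. At limit stages, and finally at $\Ord$, the union of the earlier solutions exists by Comprehension.
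\end{proof}

\section{A hierarchy of choice schemes in KM}
This section states the main theorem and proves the implications in Figure \ref{fig:diagram}. The rest of the paper shows that there are no others.

\begin{figure}[h]
\[
\begin{array}{ccccccccc}
\DC_{\Ord}&\longrightarrow&\DC_{<\Ord}&\longrightarrow&\cdots&\longrightarrow&\DC_{\omega_1}&\longrightarrow&\DC_\omega\\[3pt]
\big\downarrow&&\big\downarrow&&&&\big\downarrow&&\big\downarrow\\[3pt]
\CC&\longrightarrow&\CC_{<\Ord}&\longrightarrow&\cdots&\longrightarrow&\CC_{\omega_1}&\longrightarrow&\CC_\omega
\end{array}
\]
\caption{Implication diagram in KM}\label{fig:diagram}
\end{figure}

Call a length \emph{regular} if it is an infinite regular cardinal or $\Ord$. Let $\infty$ be a symbol placed above $\Ord$, so that $\CC_{<\infty}$ is CC.

\begin{theorem}\label{thm:main}
Let $(M,\C)$ be a countable model of $\KM+\DC_{\Ord}$. Let $\delta$ be regular in $M$, and let $\mu\geq\delta$ be either regular in $M$ or $\infty$. There is a model $(M,\W)$ of KM, with the same sets and with $\C\subseteq\W$, such that
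\begin{enumerate}
\item $\DC_{<\delta}$ holds;
\item $\CC_{<\mu}$ holds;
\item a first-order instance of $\DC_\delta$ fails;
\item if $\mu\neq\infty$, a first-order instance of $\CC_\mu$ fails.
\end{enumerate}
\end{theorem}

\noindent Taking $\mu=\infty$ and applying Corollary \ref{cor:ground} answers the three questions.

\begin{corollary}
If KM is consistent, then
\begin{enumerate}
\item $\KM+\CC+\DC_\omega\nvdash\DC_{\omega_1}$;
\item $\KM+\CC+\DC_{<\Ord}\nvdash\DC_{\Ord}$;
\item $\KM+\CC$ does not prove all first-order instances of $\DC_\omega$. \qed
\end{enumerate}
\end{corollary}

\noindent Item (3) gives the theorem of \cite{FG} with the least possible consistency assumption and with no class quantifiers in the failing instance. The next proposition shows that the restrictions on $\delta$ and $\mu$ in Theorem \ref{thm:main} are necessary. In this sense the theorem is a complete classification.

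\begin{prop}[KM]\label{prop:implications}
\
\begin{enumerate}
\item If $\nu<\lambda$, then $\DC_\lambda$ implies $\DC_\nu$ and $\CC_\lambda$ implies $\CC_\nu$.
\item $\DC_\lambda$ implies $\CC_\lambda$.
\item If $\lambda$ is a singular cardinal, then $\DC_{<\lambda}$ implies $\DC_\lambda$ and $\CC_{<\lambda}$ implies $\CC_\lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
These are the usual arguments for sets \cite[Theorem 8.1]{JechAC}. For (1), make the formula trivially true from $\nu$ on. For (2), use a formula that ignores the earlier choices.

For (3), fix an increasing cofinal sequence $\langle\lambda_i:i<\mathrm{cf}(\lambda)\rangle$ in $\lambda$. Given an instance of $\CC_\lambda$, there is a solution below each $\lambda_i$. Choose one for each $i$ by $\CC_{\mathrm{cf}(\lambda)}$, and at $\beta$ use the first that covers $\beta$. Given an instance of $\DC_\lambda$, every partial solution of length at most $\lambda_i$ extends to one of length $\lambda_i$, by $\DC_{<\lambda}$. So $\DC_{\mathrm{cf}(\lambda)}$ yields an increasing sequence of partial solutions of lengths $\lambda_i$, and its union is a solution.
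\end{proof}

\section{Interpreting urelements as classes}\label{sec:transfer}
In this section I associate a pure model of KM with the data that determine a class permutation model. Sections \ref{sec:forcing} and \ref{sec:extension} construct the model. Section \ref{sec:definability} shows that the classes standing in for the urelements can be recognized in it, and Section \ref{sec:homogeneity} shows that they are homogeneous.

Fix a countable model $(M,\C)$ of KM, not necessarily well-founded. All definitions and constructions take place inside it, except those that mention a generic filter.

\subsection{The forcing}\label{sec:forcing}
Let $R$ be a reflexive relation on a proper class $A$. Let $\Gamma$ be a collection of automorphisms of $(A,R)$ that forms a group. For $I\subseteq A$, let $\fix(I)$ be the collection of those $\pi\in\Gamma$ that fix every element of $I$. The next definition strengthens Yao's notion of a flexible ideal.

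\begin{definition}\label{def:flexible}
A collection $\I$ of subclasses of $A$, whose members are called \emph{supports}, is \emph{flexible} if
\begin{enumerate}
\item every element of $A$ lies in a support, and the union of two supports is a support;
\item $\pi[I]$ is a support whenever $I$ is a support and $\pi\in\Gamma$;
\item for every support $I$ and all sets $c,d\subseteq A$, there is a $\pi\in\fix(I)$ with $\pi[c\setminus I]\cap d=\emptyset$.
\end{enumerate}
\end{definition}

\noindent Fix a flexible $\I$ for the rest of this section.

\begin{definition}
A condition of $\PP$ is a triple $p=(\alpha_p,e_p,b_p)$ such that
\begin{enumerate}
\item $\alpha_p$ is an ordinal;
\item $e_p$ is a set of triples $(\beta,x,y)$ with $\beta<\alpha_p$ and $x,y\subseteq\beta$;
\item $b_p$ is a function whose domain is a set $d_p\subseteq A$ and whose values are subsets of $\alpha_p$.
\end{enumerate}
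We put $q\leq p$ if
\begin{enumerate}
\item[(i)] $\alpha_q\geq\alpha_p$, and $e_p$ consists of the triples $(\beta,x,y)\in e_q$ with $\beta<\alpha_p$;
\item[(ii)] $d_q\supseteq d_p$, and $b_q(a)\cap\alpha_p=b_p(a)$ for all $a\in d_p$;
\item[(iii)] $(\beta,\,b_q(a)\cap\beta,\,b_q(a')\cap\beta)\in e_q$ whenever $a,a'\in d_p$, $aRa'$ and $\alpha_p\leq\beta<\alpha_q$.
\end{enumerate}
For $\pi\in\Gamma$, let $\pi p=(\alpha_p,e_p,b_p\circ\pi^{-1})$.
\end{definition}

\noindent $\PP$ is a partial order with greatest element $1=(0,\emptyset,\emptyset)$. Each $\pi\in\Gamma$ acts as an automorphism of $\PP$, since it preserves $R$. Clause (iii) constrains only the levels added \emph{after} $a$ and $a'$ have entered a condition. Parts (2) and (3) of the next lemma depend on this.

\begin{lemma}\label{lem:basic}
\
\begin{enumerate}
\item Every descending set-length sequence in $\PP$ has a lower bound.
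\item Let $p\in\PP$ and $\alpha\geq\alpha_p$. Let $b$ assign subsets of $\alpha$ to the members of a set $d$ with $d_p\subseteq d\subseteq A$, so that $b(a)\cap\alpha_p=b_p(a)$ for $a\in d_p$. Then there is a $q=(\alpha,e,b)\leq p$ in which $e\setminus e_p$ contains only the triples required by (iii).
\item If $\pi\in\fix(I)$ and $\pi[d_p\setminus I]\cap d_p=\emptyset$, then $p$ and $\pi p$ have a common extension.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $\langle p_i\rangle$, take the supremum of the $\alpha_{p_i}$, the union of the $e_{p_i}$, and for each $a\in\bigcup_i d_{p_i}$ the union of the $b_{p_i}(a)$. Call this condition the \emph{union} of the sequence. Clause (iii) holds for it and $p_i$ at a level $\beta$ because it holds for $p_k$ and $p_i$ whenever $k\geq i$ and $\alpha_{p_k}>\beta$. Clauses (i) and (ii) are clear.

(2) Add the required triples to $e_p$.

(3) Suppose that $a$ and $\pi a$ are both in $d_p$. Then $a\in I$, so $\pi a=a$. Hence $b_p$ and $b_{\pi p}$ agree on their common domain. The condition $(\alpha_p,e_p,b_p\cup b_{\pi p})$ extends both $p$ and $\pi p$, clause (iii) being vacuous.
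\end{proof}

\noindent By (1) and the global well-ordering, any condition can be extended to meet set-many given dense open classes.

\subsection{Symmetric extensions and the forcing theorem}\label{sec:extension}
Since no sets will be added, only classes need names.

\begin{definition}
A \emph{name} is a class $\dot X\subseteq V\times\PP$. For $\pi\in\Gamma$, let $\pi\dot X=\{(x,\pi p):(x,p)\in\dot X\}$. A support $I$ \emph{supports} $\dot X$ if $\pi\dot X=\dot X$ for all $\pi\in\fix(I)$, and $\dot X$ is \emph{symmetric} if some support supports it. A filter $G\subseteq\PP$ is \emph{generic} if it meets every dense class in $\C$. For such $G$, let
\[
\dot X^G=\{x:\exists p\in G\ (x,p)\in\dot X\},\qquad \W=\{\dot X^G:\dot X\in\C\text{ is symmetric}\}.
\]
\end{definition}

Three observations will be used freely. First, if $I$ supports $\dot X$, then so does every larger support, and $\pi[I]$ supports $\pi\dot X$. Second, if $I$ supports $\dot Z$, then it supports the name $\dot Z_x=\{(y,p):((x,y),p)\in\dot Z\}$ for the $x$-th slice. Third, if $I$ supports every member of a family $\langle\dot Y_\tau:\tau\in T\rangle$ coded by a class, then it supports the \emph{join} $\{((\tau,y),p):\tau\in T,\ (y,p)\in\dot Y_\tau\}$, which names the class with these slices.

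Equality of classes is read as co-extensionality. For formulas whose class parameters are arbitrary names, define:
\begin{itemize}
\item[] $p\forces x\in y$ iff $x\in y$, and $p\forces x=y$ iff $x=y$;
\item[] $p\forces x\in\dot X$ iff $\{q:\exists r\geq q\ (x,r)\in\dot X\}$ is dense below $p$;
\item[] $p\forces\varphi\land\psi$ iff $p\forces\varphi$ and $p\forces\psi$;
\item[] $p\forces\neg\varphi$ iff no $q\leq p$ forces $\varphi$;
\item[] $p\forces\exists x\,\varphi(x)$ iff $\{q: q\forces\varphi(x)\text{ for some }x\}$ is dense below $p$;
\item[] $p\forces\exists X\,\varphi(X)$ iff $\{q: q\forces\varphi(\dot X)\text{ for some symmetric }\dot X\}$ is dense below $p$.
\end{itemize}
For each $\varphi$ this is a formula of class theory. When a formula is evaluated in $(M,\W)$, parameters outside $\W$ are treated as additional predicates.

\begin{lemma}[The Forcing Theorem]\label{lem:forcing}
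For every formula $\varphi$,
\begin{enumerate}
\item $(M,\W)\models\varphi(x,\dot X^G)$ if and only if some $p\in G$ forces $\varphi(x,\dot X)$;
\item $p\forces\varphi$ if and only if $\varphi$ holds for every generic filter containing $p$;
\item for $\pi\in\Gamma$, $p\forces\varphi(x,\dot X)$ if and only if $\pi p\forces\varphi(x,\pi\dot X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $\varphi$, the conditions forcing $\varphi$ are closed downward, and they include every $p$ below which they are dense. They form a class in $\C$ by Comprehension, as do the classes displayed in the definition of $\forces$. So $G$ meets each of the latter that is dense below a member of $G$, and $G$ contains a condition deciding $\varphi$. Item (1) now follows by induction on $\varphi$. If $p\nVdash\varphi$, then some $q\leq p$ forces $\neg\varphi$, and $q$ lies in a generic filter because $\C$ is countable. This gives (2). Item (3) is another induction, using the fact that $\pi$ permutes the symmetric names.
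\end{proof}

\begin{theorem}\label{thm:KM}
$\C\subseteq\W$ and $(M,\W)\models\KM$. Moreover, suppose that $F$ is a function on a set $w\in M$ and is definable over $(M,\W)$ from values of arbitrary names. Then $F$ is a set of $M$.
\end{theorem}
\begin{proof}
Each $X\in\C$ has the name $X\times\{1\}$, which every $\pi$ fixes. In particular the global well-ordering is in $\W$.

The class defined by $\varphi(x,\dot Z^G)$ is the value of the name $\{(x,p):p\forces\varphi(x,\dot Z)\}$. If the parameters are symmetric, they have a common support, and it supports this name by Lemma \ref{lem:forcing}(3). So Comprehension holds.

In any case, a function $F$ as in the statement has a name $\dot F$. Let $p\in G$ force that $\dot F$ is a function on $w$. By Lemma \ref{lem:basic}(1), the conditions that decide $\dot F(x)$ for all $x\in w$ are dense below $p$. One of them is in $G$, and $F$ is the function it determines in $M$. Replacement follows, and so does Separation, by taking $F$ to be a characteristic function. The remaining axioms are inherited or immediate.
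\end{proof}

\subsection{Definability of the urelements}\label{sec:definability}
Define the names
\[
\dot E=\{(w,p):w\in e_p\},\qquad \dot B_a=\{(\xi,p):a\in d_p\text{ and }\xi\in b_p(a)\}\quad(a\in A).
\]
We have $\pi\dot E=\dot E$ and $\pi\dot B_a=\dot B_{\pi a}$, so their values $E$ and $B_a$ are in $\W$. By Lemma \ref{lem:basic}(2) and genericity, the $B_a$ are pairwise distinct subclasses of $\Ord$, and $G$ contains conditions that have $\alpha_p$ arbitrarily large and any given $a$ in $d_p$. The $B_a$ will play the part of the urelements. The join of all the $\dot B_a$ need not be symmetric, but it is a name, so forced formulas may quantify over the index $a$.

\begin{definition}
$X\below Y$ means that $X,Y\subseteq\Ord$ and $(\beta,X\cap\beta,Y\cap\beta)\in E$ for all sufficiently large ordinals $\beta$.
\end{definition}

\noindent This is a first-order formula with the parameter $E$.

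\begin{theorem}\label{thm:recognition}
For all $X,Y\in\W$, we have $X\below Y$ if and only if $X=B_a$ and $Y=B_{a'}$ for some $a,a'$ with $aRa'$. In particular, $X\below X$ if and only if $X$ is one of the $B_a$.
\end{theorem}
\begin{proof}
Suppose that $aRa'$, and take $p\in G$ with $a,a'\in d_p$. For each $\beta\geq\alpha_p$ there is a $q\leq p$ in $G$ with $\alpha_q>\beta$. By (iii), $(\beta,B_a\cap\beta,B_{a'}\cap\beta)\in E$. So $B_a\below B_{a'}$.

For the converse, suppose that $X\below Y$ is a counterexample. Then there are $p\in G$ and an ordinal $\beta_0\leq\alpha_p$ such that $p$ forces
\begin{itemize}
\item[] (a) $\dot X,\dot Y\subseteq\Ord$, and $(\beta,\dot X\cap\beta,\dot Y\cap\beta)\in\dot E$ for all $\beta\geq\beta_0$;
\item[] (b) $\dot X\neq\dot B_a$ or $\dot Y\neq\dot B_{a'}$, whenever $aRa'$.
\end{itemize}
In $(M,\C)$, use Lemma \ref{lem:basic} and the global well-ordering to construct a descending sequence $\langle p_n:n<\omega\rangle$ with $p_0=p$ such that, for every $n$,
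\begin{itemize}
\item[] (c) $\alpha_{p_{n+1}}>\alpha_{p_n}$, and $p_{n+1}$ decides $\xi\in\dot X$ and $\xi\in\dot Y$ for every $\xi<\alpha_{p_n}$;
\item[] (d) whenever $a,a'\in d_{p_n}$ and $aRa'$, there is a $\xi<\alpha_{p_{n+1}}$ that $p_{n+1}$ forces to be in $(\dot X\triangle\dot B_a)\cup(\dot Y\triangle\dot B_{a'})$.
\end{itemize}
By (b), each step asks only that set-many dense open classes be met below $p$.

Let $q$ be the union of the sequence, and let $\alpha=\alpha_q$. By (c), there are $x,y\subseteq\alpha$ such that $q$ forces $\dot X\cap\alpha=x$ and $\dot Y\cap\alpha=y$. Also $q$ forces $\dot B_a\cap\alpha=b_q(a)$ for $a\in d_q$. So by (d),
\[
(x,y)\neq(b_q(a),b_q(a'))\quad\text{for all }a,a'\in d_q\text{ with }aRa'.
\]
By Lemma \ref{lem:basic}(2), there is an $r\leq q$ with $\alpha_r=\alpha+1$ whose only triples at level $\alpha$ are the triples $(\alpha,b_q(a),b_q(a'))$ for these pairs $a,a'$. Then $(\alpha,x,y)\notin e_r$, and by (i) no extension of $r$ contains this triple. Thus $r$ forces $(\alpha,\dot X\cap\alpha,\dot Y\cap\alpha)\notin\dot E$, contrary to (a).
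\end{proof}

\subsection{Homogeneity}\label{sec:homogeneity}
The next two lemmas correspond to the two features of a class permutation model that drive Yao's arguments. An object involves only the urelements in its support, and a witness can be moved to fresh urelements.

\begin{lemma}\label{lem:kernel}
If $I$ supports $\dot X$ and $p\forces\dot X=\dot B_a$, then $a\in I$.
\end{lemma}
\begin{proof}
Suppose that $a\notin I$. We may assume that $a\in d_p$. Take $\pi\in\fix(I)$ with $\pi[d_p\setminus I]\cap d_p=\emptyset$. Then $\pi a\neq a$ and $\pi p\forces\dot X=\dot B_{\pi a}$. By Lemma \ref{lem:basic}(3), some condition forces $\dot B_a=\dot B_{\pi a}$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:move}
Let $I\subseteq J$ be supports of $\dot Z$ and $\dot X$ respectively, and suppose that $q\forces\varphi(x,\dot X,\dot Z)$. If $\pi\in\fix(I)$ and $\pi[J\setminus I]\cap d_q=\emptyset$, then some $r\leq q$ forces $\varphi(x,\pi\dot X,\dot Z)$.
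\end{lemma}
\begin{proof}
Since $\pi[J]$ is a support, there is a $\rho\in\fix(\pi[J])$ that moves $\pi[d_q]\setminus\pi[J]$ off $d_q$. Let $\sigma=\rho\pi$. Then $\sigma\in\fix(I)$, so $\sigma\dot Z=\dot Z$. Also $\sigma\dot X=\pi\dot X$, because $\pi[J]$ supports $\pi\dot X$.

Let $a\in d_q\setminus I$. If $a\in J$, then $\sigma a=\pi a\notin d_q$ by hypothesis. If $a\notin J$, then $\sigma a\notin d_q$ by the choice of $\rho$. So $q$ and $\sigma q$ have a common extension $r$ by Lemma \ref{lem:basic}(3). Finally, $\sigma q\forces\varphi(x,\pi\dot X,\dot Z)$.
\end{proof}

\section{Independence results}
I now prove Theorem \ref{thm:main}. Fix $(M,\C)$, $\delta$ and $\mu$ as in its statement. Section \ref{sec:trees} specifies $A$, $R$, $\Gamma$ and $\I$. Sections \ref{sec:preserve} and \ref{sec:destroy} determine which schemes hold in the resulting model.

\subsection{Small trees}\label{sec:trees}
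\begin{definition}
A \emph{label} is a pair $(\gamma,x)\in\Ord\times V$, and $\gamma$ is its \emph{column}. Let $A$ be the class of sequences of labels whose length is a successor ordinal below $\delta$, and let $R$ be the relation $\subseteq$ on $A$. A \emph{subtree} is a subclass of $A$ closed downward under $R$.
\begin{enumerate}
\item A subtree is \emph{bounded by} an ordinal $\theta$ if every label occurring in its members has column below $\theta$.
\item A subtree is \emph{small} if it contains no strictly increasing sequence of length $\delta$.
\item A \emph{support} is a small bounded subtree of size less than $\mu$. For $\mu=\Ord$ the size condition says that it is a set, and for $\mu=\infty$ it is dropped.
\item $\Gamma$ consists of the automorphisms $\pi$ of $(A,R)$ such that $\pi$ and $\pi^{-1}$ send bounded subtrees to bounded subtrees.
\end{enumerate}
\end{definition}

\noindent Using only successor lengths ensures that no node is determined by its predecessors. The columns ensure that even a proper-class support leaves room for fresh nodes.

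\begin{lemma}\label{lem:union}
If $\lambda<\delta$, the union of a $\lambda$-sequence of supports is a support.
\end{lemma}
\begin{proof}
The union is a subtree. It is bounded by Replacement, and it has size less than $\mu$ because $\lambda<\mu$ and $\mu$ is regular or $\infty$. Suppose it contains a strictly increasing $\delta$-sequence. Since $\delta$ is regular, one of the supports contains cofinally many terms. Being closed downward, it contains them all, which is impossible.
\end{proof}

Longer unions need not be small. The remedy, which corresponds to Yao's lemma on mild extensions, is to move the supports apart first. Let $I$ be a support, let $\theta$ be its least bound, and let $\tau$ be any set, to be called a \emph{tag}. For $t\in A$, define $f_\tau(t)\in A$, of the same length as $t$, by
\[
f_\tau(t)(\xi)=
\begin{cases}
t(\xi)&\text{if }t\res(\xi+1)\in I,\\
(\theta,(\tau,t(\xi)))&\text{otherwise.}
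\end{cases}
\]
The label $f_\tau(t)(\xi)$ depends only on $t\res(\xi+1)$, and $t(\xi)$ can be recovered from it. Hence $s\subseteq t$ if and only if $f_\tau(s)\subseteq f_\tau(t)$, and $f_\tau$ maps every subtree isomorphically onto a subtree bounded by $\theta+1$. It is the identity on $I$. If $t\notin I$, then $f_\tau(t)$ has a label in column $\theta$, and all its labels in that column carry the tag $\tau$. In that case the rank of $f_\tau(t)$ exceeds the rank of $\tau$.

\begin{lemma}\label{lem:copies}
Let $I$ and the maps $f_\tau$ be as above.
\begin{enumerate}
\item If $J\supseteq I$ is a bounded subtree, then some $\pi\in\fix(I)$ agrees with $f_\tau$ on $J$.
\item Let $\langle J_\tau:\tau\in T\rangle$ be a family of supports, where $T$ has size less than $\mu$ (so $T$ is any class if $\mu=\infty$). Then $K=I\cup\bigcup_{\tau\in T}f_\tau[J_\tau]$ is a support.
\end{enumerate}
\end{lemma}
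\begin{proof}
(1) Let $\eta>\theta$ bound $J$. For a sequence $u$ of labels of length below $\delta$, consider the partial map on labels that sends $l$ to the last label of $f_\tau(u^\frown l)$ whenever $u^\frown l\in J$. It is injective, and its domain and range lie in $\eta\times V$. Their complements in $(\eta+1)\times V$ are proper classes, so the global well-ordering gives a canonical bijection between these complements. Extend the partial map by that bijection, and by the identity on the columns above $\eta$. This defines, uniformly in $u$, a permutation $\sigma_u$ of the labels. Put
\[
\pi(t)(\xi)=\sigma_{t\res\xi}(t(\xi)).
\]
Given $s\in A$, recursion on $\xi$ yields a unique $t$ with $\pi(t)=s$. Since $\pi$ also preserves lengths and commutes with restriction, it is an automorphism of $(A,R)$. It agrees with $f_\tau$ on $J$ because $J$ is closed downward. Both $\pi$ and $\pi^{-1}$ preserve boundedness by any ordinal above $\eta$. So $\pi\in\fix(I)$.

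(2) $K$ is a subtree bounded by $\theta+1$, and it has size less than $\mu$. Suppose that $\langle t_\beta:\beta<\delta\rangle$ is strictly increasing in $K$. As $I$ is small, some $t_\gamma$ is outside $I$. It therefore has a label in column $\theta$, with some tag $\tau\in T$. Every later $t_\beta$ contains that label, so it belongs neither to $I$ nor to $f_{\tau'}[J_{\tau'}]$ for $\tau'\neq\tau$. Thus all later terms, and hence all terms, lie in the subtree $f_\tau[J_\tau]$. This subtree is isomorphic to $J_\tau$, which is small, a contradiction.
\end{proof}

\begin{lemma}
The collection of supports is flexible.
\end{lemma}
\begin{proof}
The subtree generated by one node has size less than $\delta$, so it is a support. Finite unions of supports are supports by Lemma \ref{lem:union}. Members of $\Gamma$ preserve subtrees, smallness, boundedness and size. Finally, let $I$ be a support and let $c,d\subseteq A$ be sets. Apply Lemma \ref{lem:copies}(1) to the subtree generated by $I\cup c$ and a tag of rank greater than that of $d$. The resulting $\pi\in\fix(I)$ moves $c\setminus I$ off $d$.
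\end{proof}

\noindent From now on, $(M,\W)$ is the model of KM that Section \ref{sec:transfer} produces from these data and a generic filter $G$.

\subsection{Preserving $\DC_{<\delta}$ and $\CC_{<\mu}$}\label{sec:preserve}
By Proposition \ref{prop:implications}, all the schemes $\DC_\lambda$ and $\CC_\lambda$ are available in $(M,\C)$.

\begin{lemma}\label{lem:DC}
$(M,\W)\models\DC_\lambda$ for every $\lambda<\delta$.
\end{lemma}
\begin{proof}
Suppose that $p_0\forces\forall\beta<\lambda\,\forall X\,\exists Y\,\varphi(\beta,X,Y,\dot Z)$, and let $p\leq p_0$. Using $\DC_\lambda$ in $(M,\C)$, choose for each $\beta<\lambda$ a condition $q_\beta$, a name $\dot Y_\beta$ and a support $I_\beta$ of $\dot Y_\beta$, so that the $q_\beta$ descend below $p$ and
\[
q_\beta\forces\varphi(\beta,\dot Y_{<\beta},\dot Y_\beta,\dot Z),
\]
where $\dot Y_{<\beta}$ is the join of the earlier names. This is possible at stage $\beta$ because the earlier conditions have a lower bound and $\dot Y_{<\beta}$ is symmetric by Lemma \ref{lem:union}. By the same lemma, the join of all the $\dot Y_\beta$ is symmetric. A lower bound of the $q_\beta$ forces it to be a solution. So the conditions forcing that a solution exists are dense below $p_0$.
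\end{proof}

\begin{lemma}\label{lem:CC}
$(M,\W)\models\CC_\lambda$ for every $\lambda<\mu$.
\end{lemma}
\begin{proof}
Suppose that $p_0\in G$ forces $\forall\beta<\lambda\,\exists X\,\varphi(\beta,X,\dot Z)$. Let $I$ support $\dot Z$, and define the maps $f_\tau$ from $I$. For every $\beta<\lambda$ and $p\leq p_0$ there is a \emph{witness} for $(\beta,p)$, by which I mean a triple $(q,\dot X,J)$ such that $q\leq p$, $J\supseteq I$ supports $\dot X$, and $q\forces\varphi(\beta,\dot X,\dot Z)$. Witnesses can be moved as follows.
\begin{itemize}
\item[($*$)] If the tag $\tau$ has rank greater than that of $q$, and $\pi\in\fix(I)$ agrees with $f_\tau$ on $J$, then some $r\leq q$ forces $\varphi(\beta,\pi\dot X,\dot Z)$.
\end{itemize}
Indeed, the members of $\pi[J\setminus I]$ have too high a rank to be in $d_q$, so Lemma \ref{lem:move} applies. For every tag $\tau$, an automorphism $\pi\in\fix(I)$ agreeing with $f_\tau$ on $J$ exists by Lemma \ref{lem:copies}(1), and $f_\tau[J]$ supports $\pi\dot X$.

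\emph{Case 1: $\lambda$ is an ordinal.} Let $p\leq p_0$. By $(*)$ and $\DC_\lambda$ in $(M,\C)$, we can choose successively, for $\beta<\lambda$, a condition $r_\beta$, a support $J_\beta\supseteq I$, a tag $\tau_\beta=(\beta,\zeta_\beta)$ with $\zeta_\beta$ a sufficiently large ordinal, and a name $\dot Y_\beta$ supported by $f_{\tau_\beta}[J_\beta]$, so that the $r_\beta$ descend below $p$ and $r_\beta\forces\varphi(\beta,\dot Y_\beta,\dot Z)$. The tags are distinct and $\lambda<\mu$. So by Lemma \ref{lem:copies}(2) the $\dot Y_\beta$ have a common support, and their join is symmetric. A lower bound of the $r_\beta$ forces the join to be a solution. As $p$ was arbitrary, a solution exists in $\W$.

\emph{Case 2: $\lambda=\Ord$, so that $\mu=\infty$.} By CC in $(M,\C)$, choose a witness $(q_{\beta,p},\dot X_{\beta,p},J_{\beta,p})$ for every ordinal $\beta$ and every $p\leq p_0$. Let $T$ be the class of tags $\tau=(\beta,p,\zeta)$, where $\beta$ and $\zeta$ are ordinals and $p\leq p_0$. For each such $\tau$, choose $\pi_\tau\in\fix(I)$ agreeing with $f_\tau$ on $J_{\beta,p}$, and put $\dot Y_\tau=\pi_\tau\dot X_{\beta,p}$. By Lemma \ref{lem:copies}(2) the $\dot Y_\tau$ have a common support, so the value $Y$ of their join is in $\W$.

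Fix $\beta$. Given $p\leq p_0$, take $\zeta$ above the rank of $q_{\beta,p}$. By $(*)$, some $r\leq p$ forces $\varphi(\beta,\dot Y_{(\beta,p,\zeta)},\dot Z)$. By genericity, there is therefore a $\tau\in T$ such that $(M,\W)\models\varphi(\beta,Y_\tau,Z)$. Working in $(M,\W)$, let $\tau(\beta)$ be the least such tag in the global well-ordering. The class $\{(\beta,y):y\in Y_{\tau(\beta)}\}$ exists by Comprehension and is a solution.
\end{proof}

\subsection{Destroying $\DC_\delta$ and $\CC_\mu$}\label{sec:destroy}
Say that $X$ \emph{codes a chain of length} $\beta$ if $X_\gamma\below X_{\gamma'}$ for all $\gamma\leq\gamma'<\beta$, and the slices $X_\gamma$ for $\gamma<\beta$ are pairwise distinct. This is first-order in $X$ and $E$.

\begin{lemma}\label{lem:nochain}
No class in $\W$ codes a chain of length $\delta$.
\end{lemma}
\begin{proof}
Suppose that $I$ supports $\dot Z$ and that $p$ forces $\dot Z$ to code such a chain. By Theorem \ref{thm:recognition}, which holds for every generic filter, $p$ forces that each $\dot Z_\beta$ with $\beta<\delta$ equals some $\dot B_a$. In $(M,\C)$, recursively define conditions $p_\beta$ descending below $p$ and nodes $a_\beta$, for $\beta<\delta$, such that $p_\beta\forces\dot Z_\beta=\dot B_{a_\beta}$. Only set-length sequences need lower bounds along the way, so this works also when $\delta=\Ord$.

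By Lemma \ref{lem:kernel}, every $a_\beta$ is in $I$. For $\gamma<\beta$, the condition $p_\beta$ forces that $\dot B_{a_\gamma}\below\dot B_{a_\beta}$ and $\dot B_{a_\gamma}\neq\dot B_{a_\beta}$. So $a_\gamma\subsetneq a_\beta$ by Theorem \ref{thm:recognition}. This contradicts the smallness of $I$.
\end{proof}

\begin{lemma}\label{lem:notDC}
A first-order instance of $\DC_\delta$ fails in $(M,\W)$.
\end{lemma}
\begin{proof}
Let $\varphi(\beta,X,Y,E)$ say that if $X$ codes a chain of length $\beta$, then $X_{<\beta}\cup(\{\beta\}\times Y)$ codes a chain of length $\beta+1$.

Suppose that $X\in\W$ codes a chain of length $\beta<\delta$. By Theorem \ref{thm:recognition}, $X_\gamma=B_{a_\gamma}$ for a unique strictly increasing sequence $\langle a_\gamma:\gamma<\beta\rangle$. By Theorem \ref{thm:KM}, this sequence is in $M$. Since $\delta$ is regular, $\bigcup_{\gamma<\beta}a_\gamma$ has length below $\delta$. Appending one label gives a node $a\in A$ strictly above every $a_\gamma$, and then $\varphi(\beta,X,B_a,E)$ holds. So the antecedent of this instance is true.

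A solution would, by induction, code a chain of every length up to and including $\delta$. By Lemma \ref{lem:nochain}, there is none.
\end{proof}

\begin{lemma}\label{lem:notCC}
If $\mu\neq\infty$, a first-order instance of $\CC_\mu$ fails in $(M,\W)$.
\end{lemma}
\begin{proof}
Let $\psi(\beta,X,E)$ say that $X\below X$ and $\beta$ is the least element of $X$. By Lemma \ref{lem:basic}(2), any condition has an extension $q$ with $b_q(a)=\{\beta\}$ for some new node $a$. So for every $\beta$, some $B_a$ satisfies $\psi(\beta,B_a,E)$.

Suppose that $\psi(\beta,Z_\beta,E)$ holds for all $\beta<\mu$, where $Z$ has a name supported by $I$. By Theorem \ref{thm:recognition} and Lemma \ref{lem:kernel}, $Z_\beta=B_{a_\beta}$ for some $a_\beta\in I$, and the $a_\beta$ are distinct. Now $I$ is a set of size less than $\mu$, so there is a cardinal $\nu$ of $M$ with $|I|<\nu\leq\mu$. By Theorem \ref{thm:KM}, the injection $\langle a_\beta:\beta<\nu\rangle$ of $\nu$ into $I$ is in $M$, which is impossible.
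\end{proof}

\noindent Theorem \ref{thm:main} follows from Theorem \ref{thm:KM} and Lemmas \ref{lem:DC}, \ref{lem:CC}, \ref{lem:notDC} and \ref{lem:notCC}. \qed

\subsection{Reflection without Powerset}\label{sec:reflection}
It is shown in \cite{FGK} that $\ZFC^-$ does not prove that every true statement holds in a transitive set containing its parameters. Every true $\Sigma_2$ statement does reflect in this way, since any transitive set containing the parameters and a witness will do. Because $\below$ is first-order, we obtain a failure at the lowest remaining level.

\begin{corollary}
If KM is consistent, there is a model of $\ZFC^-$ in which some true $\Pi_2$ statement holds in no transitive set containing its parameters.
\end{corollary}
\begin{proof}
Take $\delta=\omega$ and $\mu=\infty$, and let $H\models\ZFC^-$ correspond to $(M,\W)$ as in Theorem \ref{thm:marek}(2). In $H$, the formula $X\below Y$ is $\Delta_0$ in the parameters $\kappa$ and $E$. Fix a node $a$. The $\Pi_2$ statement
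\[
B_a\below B_a\ \land\ \forall X\,\exists Y\,\bigl(X\below X\rightarrow(X\below Y\land X\neq Y)\bigr)
\]
is true in $H$. Suppose it holds in a transitive set $t$ containing $\kappa$, $E$ and $B_a$. Using a well-ordering of $t$, $H$ can define a strictly $\below$-increasing $\omega$-sequence starting from $B_a$. By Theorem \ref{thm:recognition}, $\below$ is a partial order on its field. So this sequence yields a class in $\W$ coding a chain of length $\omega$, contrary to Lemma \ref{lem:nochain}.
\end{proof}

\subsection{Open questions}
The failures obtained here occur at the bottom of the second-order hierarchy and use the generic parameter $E$. The method as it stands does not address the following.

\begin{question}
\
\begin{enumerate}
\item Can the failing first-order instance of $\DC_\delta$ in Theorem \ref{thm:main} be taken without class parameters?
\item For each $n$, is $\KM+\CC+\DC_{<\Ord}$ consistent with the assertion that $\DC_{\Ord}$ holds for $\Sigma^1_n$ formulas but not for all formulas?
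\end{enumerate}
\end{question}

\end{document}
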